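\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\def\k{\Bbbk}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\mod{\operatorname{mod}}
\def\Mod{\operatorname{Mod}}
\def\add{\operatorname{add}}
\def\rad{\operatorname{rad}}
\def\soc{\operatorname{soc}}
\def\Pic{\operatorname{Pic}}
\def\Mat{\operatorname{Mat}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\rank{\operatorname{rank}}
\def\gldim{\operatorname{gldim}}
\def\Ks{K_0^{\mathrm{split}}}
\def\ledeg{\le_{\mathrm{deg}}}
\def\levir{\le_{\mathrm{vdeg}}}
\def\lehom{\le_{\mathrm{hom}}}
\def\calE{\mathcal E}
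\def\calG{\mathcal G}
\def\calS{\mathcal S}
\def\frm{\mathfrak m}

\title{Virtual degenerations and the Hom order for\\ interval-decomposable modules and wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A module $M$ virtually degenerates to $N$ if $M\oplus Y$ degenerates to $N\oplus Y$ for some $Y$. This forces $\dim\Hom(M,X)\le\dim\Hom(N,X)$ for all $X$, and a problem going back to Riedtmann asks whether these inequalities are also sufficient. In this work, we show that they are not. Over every field, we give interval-decomposable modules on a poset with seven elements, and on the $6\times6$ commutative grid, such that $M^2$ degenerates to $N^2$ but $M$ does not virtually degenerate to $N$. The obstruction is an alternating sum of the terms of a resolution, evaluated in the Picard group of a curve. Furthermore, over an algebraically closed field, the two orders differ for every wild algebra. If the field is not algebraic over a finite field, then the difference persists for all powers of the two modules.
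\end{abstract}

\section{Introduction}

The modules of a fixed dimension over a finite-dimensional algebra form an affine variety, in which the isomorphism classes are the orbits of a general linear group. One says that $M$ degenerates to $N$ if $N$ lies in the closure of the orbit of $M$. A basic problem is to recognize degenerations from numerical data. The natural data are the dimensions of Hom spaces, which determine a module up to isomorphism \cite{Aus82} and can only increase under degeneration. Comparing them gives the Hom order.

However, the Hom order is weaker than the degeneration order. This is shown by an example of Carlson, recorded in \cite{Rie86}. (See \cite{DKMV} for the corresponding question about ranks of matrix pencils.) In that example a degeneration does appear once a common direct summand is added to both modules. Such \emph{virtual degenerations} were studied by Riedtmann \cite{Rie86}, and one has
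\[
M\ledeg N\ \Longrightarrow\ M\levir N\ \Longrightarrow\ M\lehom N .
\]
She proved that the second implication is reversible for representation-finite algebras. Later, all three orders were shown to agree for Euclidean quivers by Bongartz \cite{Bon95} and for representation-finite algebras by Zwara \cite{Zwa99}. Whether the second implication is always reversible is a long-standing question, for which we refer the reader to \cite{Bon96,Sma08}. To our knowledge, no algebra was known for which it is not.

Recently, dimensions of Hom spaces have also been studied as invariants of persistence modules \cite{BBH}. Asashiba, Escolar, Nakashima and Yoshiwaki \cite{AENY} showed that resolutions by interval modules are finite. They then computed the alternating sum of the terms of such a resolution, an element of the split Grothendieck group, from dimensions of Hom spaces. Their computation uses a multiplicity formula from Auslander--Reiten theory and an adjoint pair of functors.

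In this work, we study Riedtmann's problem, where similar alternating sums appear. Finiteness of resolutions shows that the Hom order is characterized by \emph{long} exact sequences (Proposition~\ref{prp:long}), whereas a virtual degeneration amounts to a \emph{short} one (Lemma~\ref{lem:short}). To separate the two, we evaluate the alternating sum on a family of modules over a curve. It then has a determinant as well as a dimension, and the determinant is an obstruction (Proposition~\ref{prp:obstruction}).

This gives a negative answer to the problem over every field (Theorem~\ref{thm:star}). The modules $M$ and $N$ are explicit, interval-decomposable and of dimension $33$, and $M^s$ virtually degenerates to $N^s$ exactly when $s$ is even. The example carries over to the $2$D commutative grids (Corollary~\ref{cor:grid}).

We then show that, over an algebraically closed field, the answer is negative for \emph{every} wild algebra (Theorem~\ref{thm:wild}). If the field is not algebraic over a finite field, then $M$ and $N$ can be chosen so that no power $M^s$ virtually degenerates to $N^s$. In particular, we determine the quivers for which the two orders agree (Corollary~\ref{cor:quiver}).

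We note the origin of our tools. The finiteness theorem behind Proposition~\ref{prp:long} is due to Iyama \cite{Iya03} (see also \cite{Rin10}). The functorial language is Auslander's \cite{Aus66}. The multiplicity formula in Proposition~\ref{prp:realize} and the adjunction in Lemma~\ref{lem:transport} have analogues in \cite[\S5]{AENY}. Lemma~\ref{lem:functors} adapts Crawley-Boevey's description of the submodules of a module of finite length over its endomorphism ring \cite{CB92}. We assume the basic theory in \cite{ARS} and standard facts on Dedekind domains and elliptic curves.

\section{Background}

Let $\k$ be a field and $A$ a finite-dimensional $\k$-algebra. We write $\Mod A$ for the category of left $A$-modules and $\mod A$ for the finite-dimensional ones. Unadorned tensor products are over $\k$, and $h(Y,X):=\dim_\k\Hom_A(Y,X)$.

\begin{dfn}\label{dfn:orders}
Let $M,N\in\mod A$ have the same dimension.
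\begin{enumerate}
\item $M\ledeg N$ if there is an exact sequence $0\to Z\to Z\oplus M\to N\to0$ in $\mod A$.
\item $M\levir N$ if $M\oplus Y\ledeg N\oplus Y$ for some $Y\in\mod A$.
\item $M\lehom N$ if $h(M,X)\le h(N,X)$ for all $X\in\mod A$.
\end{enumerate}
\end{dfn}

For algebraically closed $\k$, condition (1) holds if and only if $N$ is in the orbit closure of $M$, by theorems of Riedtmann and Zwara \cite{Rie86,Zwa00}. Over other fields it is the usual definition. Degenerations are preserved by direct sums, and a short exact sequence $0\to C_0\to C_1\to C_2\to0$ gives $C_1\ledeg C_0\oplus C_2$ (take $Z=C_0$).

\begin{rmk}\label{rmk:inj}
Suppose that $\dim M=\dim N$ and $h(M,I)\le h(N,I)$ for all injective $I$. Since $h(M,\Hom_\k(A,\k))=\dim M$, all these inequalities are equalities. Thus $M$ and $N$ have the same composition factors.
\end{rmk}

\begin{ntn}
The split Grothendieck group $\Ks(A)$ is the free abelian group on the isomorphism classes of indecomposables in $\mod A$. We write $[M]$ for the class of $M$. For $\omega=[N]-[M]$ we set $h(\omega,X):=h(N,X)-h(M,X)$.
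\end{ntn}

\begin{lem}\label{lem:short}
We have $M\levir N$ if and only if there is a short exact sequence $0\to C_0\to C_1\to C_2\to0$ in $\mod A$ with $[N]-[M]=[C_0]-[C_1]+[C_2]$.
\end{lem}

\begin{proof}
A sequence $0\to Z\to Z\oplus M\oplus Y\to N\oplus Y\to0$ has alternating sum $[N]-[M]$. Conversely, given the sequence, we have $M\oplus C_1\ledeg M\oplus C_0\oplus C_2\cong N\oplus C_1$.
\end{proof}

A functor $F\colon\Mod A\to\Mod\k$ is \emph{finitely presented} if it is the cokernel of $\Hom_A(f,-)$ for some $f\colon C_0\to C_1$ in $\mod A$. Such functors are closed under kernels, images and cokernels of natural transformations \cite{Aus66}. With $C_2$ the cokernel of $f$, we have a resolution
\begin{equation}\label{eq:res}
0\to\Hom_A(C_2,-)\to\Hom_A(C_1,-)\to\Hom_A(C_0,-)\to F\to0 .
\end{equation}
We fix one for each $F$ and set $\chi(F):=[C_0]-[C_1]+[C_2]$. Then $h(\chi(F),X)=\dim F(X)$ for all $X\in\mod A$.

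\begin{dfn}[Interval modules]
An \emph{interval} of a finite poset $\mathcal P$ is a connected convex subset $I$. The \emph{interval module} $V_I$ over the incidence algebra $\k\mathcal P$ has the space $\k$ at the points of $I$, zero elsewhere, and identity maps inside $I$. Direct sums of these are called \emph{interval-decomposable}. The \emph{commutative grid} $\vec G_{m,n}$ is the product of the chains $\{1,\dots,m\}$ and $\{1,\dots,n\}$.
\end{dfn}

\begin{dfn}[Wildness]\label{dfn:wild}
\leavevmode
\begin{enumerate}
\item $A$ is \emph{wild} if there is an $A$-$\k\langle x,y\rangle$-bimodule $B$, free of finite rank on the right, such that $B\otimes_{\k\langle x,y\rangle}-\colon\Mod\k\langle x,y\rangle\to\Mod A$ preserves indecomposability and sends non-isomorphic indecomposables to non-isomorphic modules.
\item $A$ is \emph{strictly wild} if for each finite-dimensional algebra $\Gamma$ there is an exact fully faithful $\k$-linear functor $\mod\Gamma\to\mod A$.
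\end{enumerate}
\end{dfn}

Note that (1) involves modules of arbitrary dimension. Drozd's theorem \cite{Dro80}, that an algebra over an algebraically closed field which is not tame is wild, holds in this form; see \cite[\S22 and \S27]{BSZ}. We treat strictly wild algebras separately, so that our results for them do not depend on this form of the theorem.

\section{Alternating sums and the Hom order}

\subsection{Long exact sequences}

We use the following two finiteness results.

\begin{thm}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item {\rm\cite{Iya03}} Each $X\in\mod A$ is a direct summand of a generator-cogenerator $G\in\mod A$ with $\gldim\End_A(G)<\infty$.
\item {\rm\cite[Proposition~4.5]{AENY}} If $A=\k\mathcal P$, then the direct sum $G$ of all interval modules is a generator-cogenerator with $\gldim\End_A(G)<\infty$.
\end{enumerate}
\end{thm}

An exact formula for the global dimension in (2) is given in \cite{Aok26}. Finiteness yields a converse to semicontinuity, as long as exact sequences of any length are allowed.

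\begin{prp}\label{prp:long}
Let $G$ be a generator-cogenerator with $\gldim\End_A(G)\le n<\infty$, and let $M,N\in\add G$ have the same dimension. Then the following are equivalent.
\begin{enumerate}
\item $h(M,X)\le h(N,X)$ for all $X\in\add G$.
\item There is an exact sequence $0\to C_0\to\dots\to C_n\to0$ in $\add G$ such that $[N]-[M]=\sum_i(-1)^i[C_i]$ and $0\to\Hom_A(C_n,G)\to\dots\to\Hom_A(C_0,G)$ is exact.
\end{enumerate}
Hence $M\lehom N$ if and only if {\rm(2)} holds for all such $G$ and $n$.
\end{prp}

\begin{proof}
We may assume that $G=G_1\oplus\dots\oplus G_t$ with the $G_j$ indecomposable and pairwise non-isomorphic. Set $\omega:=[N]-[M]$. The functor $\Hom_A(-,G)$ is a duality from $\add G$ to the finitely generated projective $\End_A(G)$-modules, and $\Hom_A(C,G)$ has dimension vector $(h(C,G_j))_j$.

Under (2), $(h(\omega,G_j))_j$ is the dimension vector of the cokernel of the last map. This gives (1).

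Assume (1). Each $h(\omega,G_j)$ is a non-negative multiple of $\dim\End_A(G_j)/\rad\End_A(G_j)$. So $(h(\omega,G_j))_j$ is the dimension vector of a semisimple module. Write a projective resolution of it of length at most $n$ as $\Hom_A(C_\bullet,G)$. By Remark~\ref{rmk:inj}, the semisimple module vanishes at the injective $G_j$, and hence $0\to C_0\to\dots\to C_n\to0$ is exact. Since every simple module has a finite projective resolution, the dimension vectors of the $t$ indecomposable projectives span $\mathbb Q^t$, and thus are linearly independent. Therefore $\omega=\sum_i(-1)^i[C_i]$.

The last statement follows by applying Theorem~\ref{thm:finite}(1) to $M\oplus N\oplus X$ for each $X$.
\end{proof}

For a representation-finite algebra one can take $n=2$, and Lemma~\ref{lem:short} recovers Riedtmann's theorem. The problem is thus whether a short exact sequence suffices in general.

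\subsection{The determinant of an alternating sum}

Throughout this subsection, $R$ is a Dedekind domain that is finitely generated as a $\k$-algebra and is not a field. Thus $R$-modules of finite length are finite-dimensional. Every finitely generated $R$-module has a determinant in $\Pic R$, and $\det$ is additive on exact sequences. We write $\Pic R$ additively.

\begin{dfn}
An \emph{$R$-lattice} is an $A\otimes R$-module $\calE$ that is finitely generated and projective over $R$. For an $R$-module $T$, set $\calE_T:=\calE\otimes_RT$. Let $\omega=[N]-[M]\in\Ks(A)$.
\begin{enumerate}
\item We say that $\omega$ \emph{vanishes along} $\calE$ if $h(\omega,\calE_T)=0$ for all $T$ of finite length.
\item We set $\det(\omega,\calE):=\det\Hom_A(N,\calE)-\det\Hom_A(M,\calE)\in\Pic R$.
\end{enumerate}
\end{dfn}

The class $\det(\omega,\calE)$ is additive in $\omega$, and \eqref{eq:res} gives $\det(\chi(F),\calE)=\det F(\calE)$.

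\begin{lem}\label{lem:basechange}
Let $F$ be finitely presented, $\calE$ an $R$-lattice, and $\theta_T\colon F(\calE)\otimes_RT\to F(\calE_T)$ the canonical map.
\begin{enumerate}
\item $F(\calE)$ is finitely generated over $R$, and $\theta_T$ is bijective if $T$ is flat.
\item There is $0\ne g\in R$ such that $F(\calE)[1/g]$ is free over $R[1/g]$ and $\theta_T$ is bijective for all $R[1/g]$-modules $T$.
\item If $F(\calE_T)=0$ for all $T$ of finite length, then $F(\calE)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A free presentation of $C\in\mod A$ gives an $R$-linear map $\varphi\colon\calE^u\to\calE^v$ with $\Hom_A(C,\calE_T)=\Ker(\varphi\otimes_RT)$. This kernel commutes with flat base change. After inverting an element that makes the cokernel of $\varphi$ free, it commutes with every base change. Cokernels always commute with base change. Applying this to $C_0$ and $C_1$ in \eqref{eq:res}, and inverting a further element to make $F(\calE)$ free, proves (1) and (2).

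For (3), let $\frm$ be a maximal ideal and $\widehat R$ the $\frm$-adic completion. The maps
\[
\Hom_A(C_1,\calE/\frm^n\calE)\to\Hom_A(C_0,\calE/\frm^n\calE)\qquad(n\ge1)
\]
are surjective. Their kernels are finite-dimensional and so satisfy the Mittag-Leffler condition. Hence the inverse limit of these maps is surjective, that is, $F(\calE_{\widehat R})=0$. By (1), $F(\calE)\otimes_R\widehat R=0$. As $\frm$ was arbitrary, $F(\calE)=0$.
\end{proof}

We obtain the obstruction on which the rest of the paper is based.

\begin{prp}\label{prp:obstruction}
Suppose that $\omega=[N]-[M]$ vanishes along an $R$-lattice $\calE$. If $M^s\levir N^s$, then $s\cdot\det(\omega,\calE)=0$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:short}, $s\omega$ is the alternating sum of a short exact sequence. Let $F$ be the functor that it defines in \eqref{eq:res}. For $T$ of finite length, $\dim F(\calE_T)=s\,h(\omega,\calE_T)=0$. So $F(\calE)=0$ by Lemma~\ref{lem:basechange}(3), and $\det(s\omega,\calE)=\det F(\calE)=0$.
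\end{proof}

The next statement turns any inequality between dimensions of Hom spaces into a pair of modules of equal dimension.

\begin{prp}\label{prp:realize}
Let $\omega\in\Ks(A)$ vanish along $\calE$ and satisfy $h(\omega,X)\ge0$ for all $X\in\mod A$. Then there are modules $M\lehom N$ such that $[N]-[M]$ vanishes along $\calE$ and $\det([N]-[M],\calE)=\det(\omega,\calE)$.
\end{prp}

\begin{proof}
For each indecomposable injective $I$, define $\Sigma_I$ by the exact sequence
\[
0\to\Hom_A(I/\soc I,-)\to\Hom_A(I,-)\to\Sigma_I\to0 .
\]
A map out of $I$ either kills $\soc I$ or is a split monomorphism. Thus $\dim\Sigma_I(X)$ is $\dim\Sigma_I(I)$ times the multiplicity of $I$ in $X$, and $\Sigma_I(I)=\End_A(I)/\rad\End_A(I)$. So $n_I:=h(\omega,I)/\dim\Sigma_I(I)$ is a non-negative integer. Set
\[
\omega':=\omega-\sum_In_I\bigl([I]-[I/\soc I]\bigr).
\]
For indecomposable $X$, the number $h(\omega',X)$ is $0$ if $X$ is injective and is $h(\omega,X)$ otherwise. Writing $\omega'=[N]-[M]$, we get $\dim M=\dim N$ and $M\lehom N$.

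For $T$ of finite length, $0=h(\omega,\calE_T)$ is the sum of the non-negative numbers $h(\omega',\calE_T)$ and $n_I\dim\Sigma_I(\calE_T)$. Hence $\omega'$ vanishes along $\calE$, and Lemma~\ref{lem:basechange}(3) gives $\Sigma_I(\calE)=0$ whenever $n_I>0$. Therefore $\det(\omega',\calE)=\det(\omega,\calE)$.
\end{proof}

\section{Interval-decomposable counterexamples}

In this section $\k$ is an arbitrary field.

\subsection{The star with six arms}

Let $\calS=\{1,\dots,6,\infty\}$ be the poset whose only strict relations are $i<\infty$. A $\k\calS$-module $X$ consists of six linear maps $X_i\to X_\infty$. We write $V_i$ for the simple module at $i$. For $S\subseteq[6]:=\{1,\dots,6\}$, we write $U_S:=V_{S\cup\{\infty\}}$. Let
\[
\mathsf T:=\{12,\ 13,\ 23,\ 45,\ 46,\ 56\}
\]
be the set of edges of two disjoint triangles on $[6]$, and set
\begin{equation}\label{eq:MN}
M:=U_{[6]}^{3}\oplus\bigoplus_{i=1}^6U_i,\qquad
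N:=U_\emptyset^{3}\oplus\bigoplus_{ij\in\mathsf T}U_{ij}\oplus\bigoplus_{i=1}^6V_i^{2}.
\end{equation}
Both modules have dimension $4$ at each $i$ and dimension $9$ at $\infty$.

\begin{thm}\label{thm:star}
The modules \eqref{eq:MN} satisfy $M^2\ledeg N^2$, and hence $M\lehom N$. For $s\ge1$, we have $M^s\levir N^s$ if and only if $s$ is even. In particular, $M$ does not virtually degenerate to $N$.
\end{thm}

\begin{proof}
For each $ij\in\mathsf T$ there are exact sequences
\[
0\to U_\emptyset\to U_i\oplus U_j\to U_{ij}\to0,\qquad
0\to U_{ij}\to U_{[6]}\to\bigoplus_{l\ne i,j}V_l\to0 .
\]
Each element of $[6]$ lies on two edges in $\mathsf T$ and avoids the other four. So the middle terms of these twelve sequences add up to $M^2$, and their end terms add up to $N^2$. This gives $M^s\ledeg N^s$ for even $s$. It also gives $2h(M,X)\le2h(N,X)$ for all $X$.

To exclude odd $s$, we choose an affine elliptic curve with a rational point of order $2$. Take $y^2=x^3-x$ and the point $(0,0)$ if $\operatorname{char}\k\ne2$, and $y^2+xy=x^3+1$ and the point $(0,1)$ if $\operatorname{char}\k=2$. Let $R$ be the coordinate ring and $L$ the ideal of the point. Then $L$ has order $2$ in $\Pic R$. By Steinitz's theorem we can fix an isomorphism $L\oplus L\cong R\oplus R$.

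Define an $R$-lattice $\calE$ as follows. Put $\calE_\infty:=R\oplus R$. Let $\calE_1,\calE_2,\calE_3$ be the two summands and the diagonal of $R\oplus R$. Let $\calE_4,\calE_5,\calE_6$ be the images of the two summands and the diagonal of $L\oplus L$. For each $ij\in\mathsf T$, the map $\calE_i\oplus\calE_j\to\calE_\infty$ is bijective.

Let $T$ be any $R$-module and $X:=\calE_T$. The maps $X_i\oplus X_j\to X_\infty$ are still bijective for $ij\in\mathsf T$. In particular, all $X_i\to X_\infty$ are injective, so $\Hom(V_i,X)=0$. Moreover, $\Hom(U_S,X)$ is the intersection of the $X_i$ with $i\in S$ inside $X_\infty$. It is zero for $S\in\mathsf T$ and for $S=[6]$. Therefore
\[
\Hom(N,X)\cong X_\infty^3\cong T^6,\qquad
\Hom(M,X)\cong\bigoplus_{i=1}^6X_i\cong T^3\oplus(L\otimes_RT)^3 .
\]
If $T$ has finite length, then $L\otimes_RT\cong T$, so $[N]-[M]$ vanishes along $\calE$. Taking $T=R$ gives $\det([N]-[M],\calE)=-3[L]$, which has order $2$. Proposition~\ref{prp:obstruction} finishes the proof.
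\end{proof}

\begin{rmk}
By Theorem~\ref{thm:finite}(2) and Proposition~\ref{prp:long}, $[N]-[M]$ is the alternating sum of a finite coresolution by interval-decomposable modules. Theorem~\ref{thm:star} says that no short exact sequence has this alternating sum, even if arbitrary modules are allowed as its terms.
\end{rmk}

\subsection{Passage to commutative grids}

\begin{lem}\label{lem:transport}
Let $\Gamma$ be a finite-dimensional algebra and $\Psi\colon\mod\Gamma\to\mod A$ an exact fully faithful $\k$-linear functor.
\begin{enumerate}
\item $\Psi$ extends to a fully faithful functor $B\otimes_\Gamma-\colon\Mod\Gamma\to\Mod A$, where $B$ is finitely generated and projective over $\Gamma$.
\item If $M\lehom N$, then $\Psi M\lehom\Psi N$.
\item If $[N]-[M]$ vanishes along an $R$-lattice $\calE$, then $[\Psi N]-[\Psi M]$ vanishes along the $R$-lattice $B\otimes_\Gamma\calE$, and the two determinants are equal.
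\end{enumerate}
\end{lem}

\begin{proof}
With $B:=\Psi(\Gamma)$ we have $\Psi\cong B\otimes_\Gamma-$, and exactness makes $B$ projective over $\Gamma$. The right adjoint is $\Hom_A(B,-)$. The unit is bijective on $\mod\Gamma$, and both functors preserve filtered colimits. So the unit is bijective on $\Mod\Gamma$, which proves (1).

For (2), adjunction gives $h(\Psi M,X)=h(M,\Hom_A(B,X))$, and similarly for $N$. By Remark~\ref{rmk:inj} and exactness, $\dim\Psi M=\dim\Psi N$.

For (3), $B\otimes_\Gamma\calE$ is an $R$-module summand of a power of $\calE$, and hence a lattice. By (1), there are $R$-linear isomorphisms $\Hom_A(\Psi Y,(B\otimes_\Gamma\calE)_T)\cong\Hom_\Gamma(Y,\calE_T)$ for all $Y$ and $T$.
\end{proof}

\begin{cor}\label{cor:grid}
Let $A$ be strictly wild, or let $A=\k\vec G_{m,n}$ with $m,n\ge6$. Then there are $A$-modules $M'\lehom N'$ such that $M'^s\levir N'^s$ if and only if $s$ is even. For the grids, $M'$ and $N'$ can be chosen interval-decomposable.
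\end{cor}

\begin{proof}
Suppose that $\Psi\colon\mod\k\calS\to\mod A$ is exact and fully faithful. Then $M':=\Psi M$ and $N':=\Psi N$ have the required property. For even $s$ this follows from exactness. For odd $s$, apply Lemma~\ref{lem:transport} and Proposition~\ref{prp:obstruction} to the lattice in the proof of Theorem~\ref{thm:star}.

For the grid, consider the convex subset $\mathcal D:=\{(i,j)\mid i,j\le6,\ i+j\ge7\}$. Define an order-preserving map $\pi\colon\mathcal D\to\calS$ by $\pi(i,7-i):=i$, and $\pi(i,j):=\infty$ for $i+j\ge8$. Let $\Psi X$ be the extension of $X\circ\pi$ by zero. This functor is exact. It is fully faithful because $\pi^{-1}(\infty)$ is connected and each $(i,7-i)$ lies below one of its points. Finally, $\Psi V_I=V_{\pi^{-1}(I)}$ is an interval module for every interval $I$ of $\calS$.
\end{proof}

\section{Virtual degenerations over wild algebras}

Throughout this section $\k$ is algebraically closed. In Theorem~\ref{thm:star}, the inequalities hold because a power of $M$ degenerates to the same power of $N$. Here we derive inequalities from the semicontinuity of rank instead, which allows obstructions of infinite order.

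\begin{thm}\label{thm:wild}
Let $A$ be wild or strictly wild.
\begin{enumerate}
\item For each $r\ge1$ there are modules $M\lehom N$ such that $M^s\not\levir N^s$ for $1\le s\le r$.
\item If $\k$ is not algebraic over a finite field, then there are modules $M\lehom N$ such that $M^s\not\levir N^s$ for all $s\ge1$.
\end{enumerate}
\end{thm}

To fix notation, let $C$ be an elliptic curve in Weierstrass form with origin $o$. Let $R$ be the coordinate ring of $C\setminus\{o\}$, generated by $x$ and $y$, and let $K$ be its field of fractions. We denote the ideal of a point $p\ne o$ by $\frm_p$. Sending $p$ to $[\frm_p]$ and $o$ to $0$ identifies the group $C(\k)$ with $\Pic R$.

\subsection{Recovering the curve from a generic module}

\begin{lem}\label{lem:generic}
There is an $A\otimes K$-module $\calG$ that is finite-dimensional over $K$ and indecomposable as an $A$-module.
\end{lem}

\begin{proof}
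Regard $K$ as a $\k\langle x,y\rangle$-module through $R$. Its endomorphism ring is $\End_R(K)=K$, so it is indecomposable. If $A$ is wild, take $\calG:=B\otimes_{\k\langle x,y\rangle}K$.

Now let $A$ be strictly wild, and let $\Gamma$ be the path algebra of the Kronecker quiver with three arrows. The $\Gamma$-module given by the three maps $1,x,y\colon K\to K$ has endomorphism ring $K$. Its image under the functor of Lemma~\ref{lem:transport}(1) is as required.
\end{proof}

Fix such a $\calG$ and set $\Lambda:=\End_A(\calG)$. This ring contains $K$, but its elements need not be $K$-linear. The module $\calG$ has finite length over $K$, and hence over $\Lambda$. An indecomposable module of finite length over its endomorphism ring has a local endomorphism ring \cite[\S4]{CB92}, so $\Lambda$ is local. Choose a simple $\Lambda$-submodule $\calG_0\subseteq\calG$ and set $\ell:=\dim_K\calG_0\ge1$.

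\begin{lem}\label{lem:central}
We have $f(cw)=cf(w)$ for all $f\in\Lambda$, $c\in K$ and $w\in\calG_0$.
\end{lem}

\begin{proof}
Since $\rad\Lambda$ annihilates $\calG_0$, it is enough to show that the division ring $\Delta:=\Lambda/\rad\Lambda$ is commutative. As a left $K$-space, $\Delta\cong\calG_0$ has dimension $\ell$. Right multiplication embeds $\Delta^{\mathrm{op}}$ in $\Mat_\ell(K)$, so $\Delta$ satisfies a polynomial identity. By Kaplansky's theorem, $\Delta$ is finite-dimensional over its centre $\Delta_0$. The subring generated by $\Delta_0$ and $K$ is a finite field extension of $K$. Thus $\Delta_0$ has transcendence degree at most $1$ over $\k$, and Tsen's theorem gives $\Delta=\Delta_0$.
\end{proof}

We use this to express multiplication by finitely many elements of $R$ through natural transformations. For a subspace $W\subseteq R$, let $W^j$ be the span of the products of $j$ elements of $W$, with $W^0=\k$.

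\begin{lem}\label{lem:functors}
Let $W\subseteq R$ be a finite-dimensional subspace containing $1$. Then there are finitely presented functors $H_0,H_1,H_2$ and natural transformations
\[
c^*\colon H_j\to H_i\qquad(0\le i<j\le2,\ c\in W^{j-i}),
\]
depending $\k$-linearly on $c$, with the following properties.
\begin{enumerate}
\item For $c,c'\in W$, the composite $c'^*c^*\colon H_2\to H_0$ equals $(c'c)^*$.
\item There are $0\ne g\in R$ and a lattice $\calE$ over $R':=R[1/g]$ such that, for every $R'$-module $T$, there are $R'$-linear isomorphisms $H_j(\calE_T)\cong T^\ell$ under which each $c^*$ is multiplication by $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $0\ne w\in\calG_0$ and set $Y_j:=AW^jw$ for $j=0,1,2$. These are finite-dimensional $A$-submodules of $\calG$, with $Y_j\subseteq WY_j=Y_{j+1}$.

We first find a finite-dimensional submodule $Z_0\supseteq Y_2$ of $\calG$ with the following property: for every homomorphism $Z_0\to\calG$, the restriction to $Y_2$ extends to $\calG$. Put $\calG^\vee:=\Hom_K(\calG,K)$. For every $A$-module $Z$ we have, naturally in $Z$,
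\[
\Hom_A(Z,\calG)\cong\Hom_K(\calG^\vee\otimes_AZ,K).
\]
The space $\calG^\vee\otimes_AY_2$ is finite-dimensional over $K$, and $\calG$ is the directed union of its finite-dimensional submodules. So the kernel of $\calG^\vee\otimes_AY_2\to\calG^\vee\otimes_A\calG$ equals the kernel of $\calG^\vee\otimes_AY_2\to\calG^\vee\otimes_AZ_0$ for some $Z_0$. Dualizing gives the property.

Set $Z_1:=WZ_0$ and $Z_2:=WZ_1$, and define
\[
H_j:=\Im\bigl(\Hom_A(Z_j,-)\to\Hom_A(Y_j,-)\bigr).
\]
Multiplication by $c\in W^{j-i}$ is an $A$-linear map $Z_i\to Z_j$ sending $Y_i$ into $Y_j$. Let $c^*$ be precomposition with it. Linearity in $c$ and property (1) are clear.

Since $Z_j\supseteq Z_0$, the space $H_j(\calG)$ consists of the restrictions to $Y_j$ of the elements $f\in\Lambda$. By Lemma~\ref{lem:central}, such a restriction is determined by $f(w)$, which ranges over $\Lambda w=\calG_0$. So evaluation at $w$ is a $K$-linear isomorphism $H_j(\calG)\cong\calG_0$. By the same lemma, it turns $c^*$ into multiplication by $c$.

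Let $\calE^0\subseteq\calG$ be the $A\otimes R$-submodule generated by a $K$-basis. It is an $R$-lattice with $\calE^0\otimes_RK=\calG$. Choose $g$ as in Lemma~\ref{lem:basechange}(2) for all three $H_j$, and put $\calE:=\calE^0[1/g]$. The modules $H_j(\calE)$ are free of rank $\ell$, and the maps
\[
H_2(\calE)\xrightarrow{1^*}H_1(\calE)\xrightarrow{1^*}H_0(\calE)
\]
become bijective over $K$. After replacing $g$ by a multiple, they are bijective, and we use them to identify all three modules with $R'^\ell$. The equality $c^*=c\cdot1^*$ holds over $K$, and hence on these free modules. Now (2) follows by base change.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wild}}

The diagonal is a divisor on the smooth affine surface $\operatorname{Spec}(R\otimes R)$. Its ideal is therefore invertible, and so is isomorphic to the image of an idempotent matrix $e\in\Mat_d(R\otimes R)$. Write
\[
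e=\sum_{i=1}^m u_i\otimes t_i,\qquad 1-e=\sum_{i=1}^m v_i\otimes t_i
\qquad\bigl(u_i,v_i\in\Mat_d(R),\ t_i\in R\bigr).
\]
For a point $p\ne o$, the matrix $e(p):=\sum_it_i(p)u_i\in\Mat_d(R)$ is idempotent. The diagonal is flat over the second factor, so the image of $e(p)$ is isomorphic to $\frm_p$.

Apply Lemma~\ref{lem:functors} to the span $W$ of $1$ and the entries of all $u_i$ and $v_i$. Note that $g$, $\calE$ and $\ell$ are now fixed, before any point of $C$ is chosen. Applying $c\mapsto c^*$ to the entries of $u_i$ and $v_i$ gives natural transformations
\[
a_i\colon H_2^d\to H_1^d,\qquad b_i\colon H_1^d\to H_0^d .
\]
We have $\sum_{i,j}v_iu_j\otimes t_it_j=(1-e)e=0$ in $\Mat_d(W^2)\otimes R$. By linearity and Lemma~\ref{lem:functors}(1), this gives
\begin{equation}\label{eq:complex}
\sum_{i,j}b_ia_j\otimes t_it_j=0 .
\end{equation}
For points $p,q\ne o$, put $a(p):=\sum_it_i(p)a_i$ and $b(q):=\sum_it_i(q)b_i$. Define
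\[
F:=\Ker b(q),\qquad F':=\Im a(p),\qquad \omega:=\chi(F)-\chi(F').
\]

First, we show that $h(\omega,X)\ge0$ for all $X\in\mod A$. Consider the $K$-linear maps
\[
H_2(X)^d\otimes K\xrightarrow{\ a\ }H_1(X)^d\otimes K\xrightarrow{\ b\ }H_0(X)^d\otimes K,
\]
where $a:=\sum_ia_i\otimes t_i$ and $b:=\sum_ib_i\otimes t_i$. By \eqref{eq:complex}, $ba=0$. Both maps are given by matrices over $R$, and the rank of such a matrix cannot increase under evaluation at a point. Hence, on $X$,
\[
\rank a(p)+\rank b(q)\le\rank_Ka+\rank_Kb\le\dim H_1(X)^d .
\]
That is, $\dim F'(X)\le\dim F(X)$.

Next, we evaluate on $\calE_T$ for an $R'$-module $T$. By Lemma~\ref{lem:functors}(2), $a(p)$ and $b(q)$ act on $(T^\ell)^d$ as the matrices $e(p)$ and $1-e(q)$. Thus
\[
F(\calE_T)\cong\frm_q\otimes_RT^\ell,\qquad F'(\calE_T)\cong\frm_p\otimes_RT^\ell .
\]
For $T$ of finite length these have the same dimension, so $\omega$ vanishes along $\calE$. For $T=R'$ we get
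\[
\det(\omega,\calE)=\ell\,(q-p)\ \in\ \Pic R'=C(\k)/\Theta,
\]
where $\Theta$ is the subgroup generated by the finitely many zeros of $g$. Every element of $C(\k)$ has the form $q-p$ with $p,q\ne o$, and $C(\k)$ is divisible. So we can choose $p$ and $q$ to make $\det(\omega,\calE)$ any prescribed element of $C(\k)/\Theta$.

For (1), take a prime $\lambda>r$ that is different from $\operatorname{char}\k$ and does not divide the order of the torsion subgroup of $\Theta$. A point of order $\lambda$ in $C(\k)$ still has order $\lambda$ modulo $\Theta$.

For (2), we use that $C(\k)$ has infinite rank when $\k$ is algebraically closed and not algebraic over a finite field \cite[Theorem~10.1]{FJ}. Since $\Theta$ is finitely generated, $C(\k)/\Theta$ has an element of infinite order.

In both cases, Proposition~\ref{prp:realize} gives modules $M\lehom N$ with the chosen determinant, and Proposition~\ref{prp:obstruction} gives the assertion.
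\qed

\begin{cor}\label{cor:quiver}
Let $Q$ be a finite connected quiver without oriented cycles. Then $\lehom$ and $\levir$ agree on $\mod\k Q$ if and only if $Q$ is Dynkin or Euclidean.
\end{cor}

\begin{proof}
The orders agree for Dynkin quivers by \cite{Rie86} and for Euclidean quivers by \cite{Bon95}. In all other cases $\k Q$ is strictly wild \cite[Chapters~XVIII and~XIX]{SS}, and Theorem~\ref{thm:wild} applies.
\end{proof}

\section{Discussion}

The Hom order is described by alternating sums of finite resolutions (Proposition~\ref{prp:long}), but these cannot in general be shortened to virtual degenerations. This fails already for interval-decomposable modules (Theorem~\ref{thm:star}), and over an algebraically closed field it fails for every wild algebra (Theorem~\ref{thm:wild}). Our arguments leave the following questions open.
\begin{enumerate}
\item Do the two orders agree for every tame algebra? The one-parameter families of a tame algebra are parametrized by open subsets of the affine line, whose Picard groups vanish. A positive answer, together with Theorem~\ref{thm:wild}, would characterize tameness by the equality of the two orders.
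\item Over $\overline{\mathbb F}_p$, does $M\lehom N$ imply $M^s\levir N^s$ for some $s$? By Theorem~\ref{thm:wild}(1), $s$ cannot be bounded in terms of the algebra. Our method does not decide the question, because Picard groups of smooth affine curves over this field are torsion.
\item Can the modules in Theorem~\ref{thm:wild}(2) be chosen interval-decomposable over some finite poset? In our interval-decomposable examples, the obstruction has order $2$.
\end{enumerate}

\end{document}
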